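\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\J}{\mathbb J}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Cubic hypersurfaces of class three and four]{Cubic hypersurfaces of class three and four,\\ polar Cremona transformations\\ and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. After two explicit series are discarded from the last two sets, we construct bijections between
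\begin{itemize}
\item projective classes of irreducible cubic hypersurfaces in $\p^{n-1}$ whose dual is a cubic hypersurface;
\item classes of polar quadro-quadric Cremona transformations of $n$-dimensional modules over $\C\times\C$ or $\C[\eps]/(\eps^2)$;
\item classes of $n$-dimensional nondegenerate cubic Jordan algebras over these two rings.
\end{itemize}
Nothing is assumed about singularities. We deduce normal forms for all self-dual cubic hypersurfaces, and we determine the irreducible cubics whose polar map is quadro-quadric. A cubic whose dual is a quartic hypersurface carries a canonical quadratic form. We classify the cubics for which this form is nondegenerate: they are the analogues of the Segre cubic over Jordan algebras of degree six.
\end{abstract}

\maketitle

\section*{Introduction}

Pirio and Russo proved in \cite{PR} that a birational map of projective space which is quadratic in both directions is the adjoint map of a Jordan algebra. Here we study the corresponding question for projective duality. The Gauss map of a cubic hypersurface is quadratic, and when the dual variety is a cubic hypersurface, so is its inverse. This is only a birational map between two hypersurfaces. In general it does not extend to a Cremona transformation, so the theorem of \cite{PR} does not apply. We shall see that it nevertheless comes from a Jordan algebra, provided the field of scalars is replaced by an algebra of dimension two.

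For smooth varieties, the extremal cases of duality are well understood. Zak classified those whose dual has degree at most three, see \cite[Theorem 3.5]{Zak}. The list of those with smooth dual, found by Ein \cite{Ein} under a bound on the dimension, was shown to be complete by Fedorov \cite{Fedorov}. Singular varieties are another matter. Self-dual ones have been constructed from nilpotent orbits \cite{PT} and characterized among toric varieties \cite{BDR}. Aluffi \cite{Aluffi} showed that a self-dual hypersurface of degree at least three has a large singular locus. Legendrian varieties with a quartic dual hypersurface are treated in \cite{Ye}, and cubics whose dual is not a hypersurface in \cite{Furukawa}. The degree of the dual of every cubic surface can be read in Cayley's memoir \cite{Cayley}. As far as we know, the cubics whose dual is a cubic or a quartic hypersurface have not been described in arbitrary dimension.

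The closest earlier result concerns cubic forms whose multiplicative Legendre transform is a polynomial. These are the norms of semi-simple Jordan algebras, by work of Etingof, Kazhdan and Polishchuk \cite{EKP}, Chaput and Sabatino \cite{CS}, and Pirio and Russo \cite{PR}. Such a norm does not define a self-dual hypersurface, because its zero set is contracted by the Gauss map. But the sum of two norms in independent variables does, and our first result says that every self-dual cubic is such a sum or an analogue of it over the dual numbers.

More precisely, Theorem \ref{T:main} states that an irreducible cubic has a cubic dual hypersurface if and only if it is the locus where the norm of a nondegenerate cubic Jordan algebra over $\C\times\C$ or $\C[\eps]/(\eps^2)$ takes a complex value. The algebra is unique, and the cubic is identified with its dual by a polarity. Theorem \ref{T:normal} gives the equations.

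The same method applies to cubics with a quartic dual hypersurface. Each of them carries a canonical quadratic form. By Theorem \ref{T:four}, this form is nondegenerate exactly for the hypersurfaces
$$\tr x=\tr x^3=0,\qquad 4\tr x^3=(\tr x)^3,\qquad 9\tr x^3=(\tr x)^3$$
in semi-simple Jordan algebras of rank six, four and three respectively. The smallest members of these families are the Segre cubic, the Cayley cubic and the nodal plane cubic.

The results have two limits. One family of self-dual cubics depends on a cubic solution of an eikonal equation, and we do not list these solutions; Example \ref{Ex:wild} shows that a list would include one of all cubic forms. For quartic duals, the case of a degenerate quadratic form is left open.

Section 1 fixes the notation, and Section 2 introduces the three classes of objects to be compared. The passages between them are built in Section 3. Section 4 contains the main theorem and the normal forms, and Section 5 treats quartic duals. In Section 6 we apply the results to homaloidal cubics and to varieties of degree and codegree three.

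\section{Notation}

The ground field is $\C$, and $V$ is a vector space of dimension $n$. The pairing between a module and its dual is written $\la\ ,\ \ra$, and $A^*$ is the transpose of $A$. A form and its full polarization are denoted by the same letter, so that $P(x)=P(x,x,x)$ for a cubic.

The dual of an irreducible variety $Y\subset\p(V)$ is $Y^*\subset\p(V^*)$. We say that a hypersurface $Y$ has \emph{class} $m$ if $Y^*$ is a hypersurface of degree $m$. In that case, by biduality, the two Gauss maps are inverse birational maps and neither hypersurface is a cone.

The \emph{centre} $Z(P)$ of a cubic form, introduced by Harrison \cite{Harrison}, is the set of $A\in\operatorname{End}(V)$ such that $P(Ax,y,z)=P(x,Ay,z)$. For $A\in Z(P)$ we put $P_A(x)=P(Ax,x,x)$. Polynomials in $A$ again belong to $Z(P)$.

A \emph{quadratic algebra} is an algebra $R=\C[t]/(t^2-\kappa)$ with $\kappa\in\C$. It is isomorphic to $\C\times\C$ or to the ring $\C[\eps]$ of dual numbers. Let $\pi(a+bt)=b$. The bilinear form $\pi(rr')$ is nondegenerate. Hence, for a finite $R$-module $V$, composition with $\pi$ identifies $\operatorname{Hom}_R(V,R)$ with $V^*$. Modules are not assumed to be free, and their dimension always means the complex dimension.

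\section{The objects}

\subsection{The $D$-world: cubics of class three}
Its objects are the irreducible cubic hypersurfaces $Y\subset\p^{n-1}$ of class three, with $n\geq3$, taken up to projective equivalence.

\begin{ex}
The cuspidal plane cubic, the surface $xyz=w^3$ and the Perazzo fourfold $x_1x_2x_3=y_1y_2y_3$ are classical self-dual cubics.
\end{ex}

\subsection{The $C$-world: polar Cremona transformations over $R$}
Let $R$ be $\C$ or a quadratic algebra, and let $V$ be a finite $R$-module. A cubic form $\bN:V\to R$ is the restriction to the diagonal of a symmetric $R$-trilinear form. Its polar map is $F=d\bN:V\to V^*$.

We call $\bN$ a \emph{Cremona form} if it takes an invertible value and there is a cubic form $\bM:V^*\to R$ whose polar map $G$ satisfies
\begin{equation}\label{E:cremona}
G(F(x))=\bN(x)\,x .
\end{equation}
Pairing this identity with $F(x)$ gives
\begin{equation}\label{E:square}
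\bM(F(x))=\bN(x)^2 .
\end{equation}
Two Cremona forms are equivalent if they correspond under an isomorphism of the algebras and a compatible isomorphism of the modules. Rescaling $V$ shows that $\bN$ is equivalent to $c\bN$ for every $c\in\C^*$.

\subsection{The $J$-world: cubic Jordan algebras over $R$}
Let $\bN$ be a cubic form on a finite $R$-module $\J$, and let $e$ be a point with $\bN(e)=1$. Put
$$T(x)=3\bN(e,e,x),\qquad T(x,y)=T(x)T(y)-6\bN(e,x,y).$$
Suppose that $T(x,y)$ is nondegenerate, and define $x^\#$ by $T(x^\#,y)=d\bN_x(y)$. We call $(\J,\bN,e)$ a \emph{nondegenerate cubic Jordan algebra over $R$} if
$$(x^\#)^\#=\bN(x)\,x .$$
Isomorphisms preserve $\bN$ and $e$, and may act on $R$ as above.

The name is justified by Springer's construction \cite[II.4]{McCrimmon}. Write $x\times y=(x+y)^\#-x^\#-y^\#$. Then $\J$ is a Jordan algebra with unit $e$ and quadratic operators $U_xy=T(x,y)x-x^\#\times y$. Moreover $T(x,y)=T(xy)$, and
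\begin{equation}\label{E:springer}
x^\#=x^2-T(x)x+T(x^\#)e,\qquad xx^\#=\bN(x)e,\qquad \bN(U_xy)=\bN(x)^2\,\bN(y).
\end{equation}

The isomorphism class does not depend on $e$. Indeed, an element $e'$ of norm one is invertible in the finite-dimensional associative algebra $R[e']$, so it has a square root $w$ there. Then $\bN(w)^2=1$, and $U_w$ is a bijection which preserves $\bN$ and sends $e$ to $e'$.

When $R=\C$ we denote the norm by $\nu$. This case is known.

\begin{prop}[{\cite[Theorem 3.10]{EKP}, \cite{CS}, \cite[\S5.2]{PR}}]\label{P:list}
The nondegenerate cubic Jordan algebras over $\C$ are semi-simple. Their norms are:
\begin{itemize}
\item $x^3$ on $\C$, and $x_1^2x_2$ on $\C\times\C$;
\item $x\,q(y)$, where $q$ is a nondegenerate quadratic form in at least two variables;
\item the determinant on $\mathrm{Sym}_3$ and on $\mathrm M_3$, the Pfaffian on $\mathrm{Alt}_6$, and the norm of $\mathrm{Herm}_3(\mathbb O_\C)$.
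\end{itemize}
\end{prop}

In at least three variables this is the classification of cubics with polynomial multiplicative Legendre transform. In two variables one only has to exclude $x_1^3+x_2^3$, whose polar map is not birational.

Over a quadratic algebra, we call a Cremona form or a Jordan algebra \emph{proper} if the complex cubic $\pi\circ\bN$ is irreducible. The improper ones are determined in the proof of Theorem \ref{T:normal}.

\section{Equivalences}

\subsection{Starting from the $J$-world}
Identify $\J$ with its dual by means of $T$. Then $\bN$ is a Cremona form, with $\bM=\bN$ and $F=G=\#$.

\begin{prop}\label{P:JD}
If $\J$ is proper, then $Y_\J=\{[x]\in\p(\J)\mid \bN(x)\in\C\}$ is a cubic hypersurface, and the symmetric bilinear form $\pi\circ T$ identifies it with its dual.
\end{prop}

\begin{proof}
Write $\bN=P_t+Pt$ with $P=\pi\circ\bN$, so that $Y_\J=V(P)$. With respect to $\pi\circ T$, the gradient of $P$ is $x^\#$. By \eqref{E:square} we have $P(x^\#)=2P(x)P_t(x)$, hence $Y_\J^*\subset Y_\J$.

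The cubic $P_t$ is not a multiple of $P$, because $P(e)=0$ and $P_t(e)=1$. On $Y_\J$ we have $(x^\#)^\#=P_t(x)x$. So the Gauss map is generically injective, and $Y_\J^*=Y_\J$.
\end{proof}

\subsection{Starting from the $C$-world}
Over $\C$, the next statement belongs to the results quoted in Proposition \ref{P:list}. The following computation works over $R$ and does not require a free module.

\begin{prop}\label{P:CJ}
Every Cremona form $\bN$ is the norm of a nondegenerate cubic Jordan algebra, unique up to isomorphism. Its trace form identifies $\bM$ with $\bN$.
\end{prop}

\begin{proof}
Units of $R$ are cubes, so there is a point $e$ with $\bN(e)=1$. Let $f=F(e)$. Then $G(f)=e$ and $\bM(f)=1$. In this proof $\times$ denotes the linearization of $F$ or of $G$. For $z\in V$ put
$$w=e\times z,\qquad a=\la f,z\ra,\qquad c=\la F(z),e\ra .$$
Then $\la w,e\ra=2a$ and $\la w,z\ra=2c$, and
$$F(e+\tau z)=f+\tau w+\tau^2F(z),\qquad \bN(e+\tau z)=1+a\tau+c\tau^2+\bN(z)\tau^3 .$$
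The trace form corresponds to the symmetric map $T:V\to V^*$ given by $Tz=af-w$.

The coefficient of $\tau$ in \eqref{E:cremona} gives $f\times w=ae+z$. If $Tz=0$, this yields $z=ae$, so $a=3a$ and $z=0$. Thus $T$ is bijective. The same relation gives
$$\la f,G(w)\ra=\tfrac12\la w,f\times w\ra=a^2+c .$$
The coefficient of $\tau^3$ in \eqref{E:square} gives $\bM(w)+\la F(z),f\times w\ra=2\bN(z)+2ac$, that is, $\bM(w)=ac-\bN(z)$. Therefore
$$\bM(Tz)=a^3-a^2\la w,e\ra+a\la f,G(w)\ra-\bM(w)=\bN(z).$$
Differentiating, we find $G(Tx)=T^{-1}F(x)=x^\#$. Hence $(x^\#)^\#=G(F(x))=\bN(x)x$. Uniqueness was proved in Section 2.3.
\end{proof}

\subsection{Starting from the $D$-world}
The ring $R$ has to be extracted from the geometry. We begin with two lemmas which hold in any degree and will serve again in Section 5. From now on $n\geq3$.

\begin{lemma}\label{L:koszul}
Let $P$ be an irreducible form, and let $\Phi:V\to V$ be a homogeneous polynomial map with $\Phi(x)\wedge x=0$ on $V(P)$. Then $\Phi(x)=N(x)x+P(x)C(x)$ for a form $N$ and a homogeneous polynomial map $C$. If $\deg\Phi<\deg P$, then $C=0$.
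\end{lemma}

\begin{proof}
Write $\Phi\wedge x=P\,\Omega$. Then $\Omega\wedge x=0$. Since $n\geq3$, the Koszul complex is exact at $\wedge^2V$ and at $V$. So $\Omega=C\wedge x$, and then $\Phi-PC=Nx$.
\end{proof}

\begin{lemma}\label{L:crucial}
Let $V(P)$ and $V(Q)$ be dual irreducible hypersurfaces of degrees $d$ and $d'$. Put $F=dP$, $G=dQ$ and $m=(d-1)(d'-1)-1$. There is a unique pair $(N,C)$ such that
$$G(F(x))=N(x)\,x+P(x)\,C(x),\qquad \la F,C\ra=mN .$$
The form $N$ has degree $m$ and is not divisible by $P$. Moreover
$$Q\circ F=(d-1)PN,\qquad dF_x(C(x))=(d-1)\,dN_x .$$
\end{lemma}

\begin{proof}
At a general point $x$ of $V(P)$, the vector $G(F(x))$ is a nonzero multiple of $x$. Lemma \ref{L:koszul} therefore gives a decomposition $G\circ F=Nx+PC$ with $P\nmid N$. The other decompositions are the pairs $(N-Pf,\,C+fx)$.

Write $Q\circ F=PL$ and differentiate. Since $dF_x$ is symmetric and $dF_x(x)=(d-1)F(x)$, we get
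$$\big((d-1)N-L\big)F=P\,\big(dL-dF_x(C)\big).$$
So $P$ divides $(d-1)N-L$, and a suitable $f$ makes $L=(d-1)N$. Then $dF_x(C)=(d-1)dN$, and pairing with $x$ gives $\la F,C\ra=mN$. A second pair with this property would satisfy $(d+m)Pf=0$.
\end{proof}

\begin{thm}\label{T:DC}
Let $Y=V(P)$ be a cubic of class three, with $Y^*=V(Q)$. There is an endomorphism $A\in Z(P)$, not a scalar, such that $A^2$ is a scalar, $A^*\in Z(Q)$ and
$$G(F(x))=P_A(x)\,x+P(x)\,Ax .$$
Consequently $\bN=P_A+PA$ is a Cremona form over the quadratic algebra $R=\C[A]$, and $P=\pi\circ\bN$.
\end{thm}

\begin{proof}
In Lemma \ref{L:crucial} the map $C$ is linear, say $C(x)=Ax$, and $N(x)=P(Ax,x,x)$. Since $P\nmid N$, the map $A$ is not a scalar. The relation $dF_x(Ax)=2\,dN_x$ reads
$$6P(Ax,x,z)=4P(Ax,x,z)+2P(x,x,Az).$$
After polarization, it says that each of the numbers $P(Ax,y,z)$, $P(x,Ay,z)$, $P(x,y,Az)$ is the mean of the other two. They are therefore equal, and $A\in Z(P)$. In the same way, $F(G(\xi))=Q_{A'}(\xi)\xi+Q(\xi)A'\xi$ for some $A'\in Z(Q)$.

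For $r\in\C[A]$ we have $F(rx)=(r^*)^2F(x)$. Compute $F\circ G\circ F$ in two ways, using $Q\circ F=2PP_A$:
$$(P_A+PA^*)^2F=(Q_{A'}\circ F)\,F+2PP_A\,A'F .$$
It follows that $P_A^2-Q_{A'}\circ F=PL$ for some cubic $L$, and that
$$LF+2P_A\,(A^*-A')F+P\,(A^*)^2F=0 .$$
On $Y$, this says that the general point of the cone over $Y^*$ is an eigenvector of $A^*-A'$. That cone is irreducible and spans $V^*$. So $A^*-A'$ is a scalar, and $A^*\in Z(Q)$. The same equation now shows that $F(x)$ is an eigenvector of $(A^*)^2$ for general $x\in V$. The image of $F$ is irreducible and spans $V^*$, so $A^2$ is a scalar.

Take $t=A$. The trilinear form $P(Ax,y,z)+P(x,y,z)A$ is symmetric and $R$-trilinear. It defines a cubic form $\bN$ with $\pi\circ\bN=P$, whose polar map is $F$. Likewise $Q$ lifts to a cubic form $\bM$ with polar map $G$, and \eqref{E:cremona} holds. Finally, $\bN$ is invertible at the general point of the cone over $Y$.
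\end{proof}

Rescaling $P$ or $Q$ only rescales $A$ and $\bN$. So the class of $\bN$ depends only on the projective class of $Y$.

\section{Statement of the main theorem and normal forms}

\begin{thm}\label{T:main}
For an irreducible cubic hypersurface $Y\subset\p^{n-1}$, $n\geq3$, the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $Y^*$ is a cubic hypersurface;
\item[(ii)] $Y^*$ is projectively equivalent to $Y$;
\item[(iii)] the polarity of a smooth quadric identifies $Y^*$ with $Y$;
\item[(iv)] $Y=Y_\J$ for a nondegenerate cubic Jordan algebra $\J$ over $\C\times\C$ or $\C[\eps]$.
\end{enumerate}
The constructions of Section 3 are bijections between the classes of cubics of class three, of proper Cremona forms and of proper Jordan algebras.
\end{thm}

\begin{proof}
Theorem \ref{T:DC} and Proposition \ref{P:CJ} give (i)$\Rightarrow$(iv), and Proposition \ref{P:JD} gives (iv)$\Rightarrow$(iii). The remaining implications are clear.

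It remains to see that $Y_\J$ determines $\J$. For $P=Q=\pi\circ\bN$ we have $G(F(x))=P_t(x)x+P(x)\,tx$ and $dP_x(tx)=3P_t(x)$. By the uniqueness in Lemma \ref{L:crucial}, Theorem \ref{T:DC} returns $A=t$ and the form $\bN$.
\end{proof}

\subsection{The equations}
Let $(S,\nu)$ be one of the algebras of Proposition \ref{P:list}. An \emph{admissible datum} over $S$ consists of
\begin{itemize}
\item a vector space $U$, possibly zero, with a nondegenerate symmetric bilinear form $b$;
\item a linear map $\rho$ from $S$ to the self-adjoint endomorphisms of $U$, with $\rho(e)=\mathrm{Id}$;
\item a cubic form $\gamma$ on $U$, whose gradient with respect to $b$ is written $u\mapsto u^\flat$.
\end{itemize}
These are required to satisfy
$$\text{(a)}\ \ \rho(x^2)=\rho(x)^2,\qquad \text{(b)}\ \ \gamma(\rho(x)u)=\nu(x)\gamma(u),\qquad \text{(c)}\ \ b(u^\flat,u^\flat)=0 .$$

\begin{thm}\label{T:normal}
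The self-dual irreducible cubic hypersurfaces are exactly those given by the following forms in $n\geq3$ variables.
\begin{enumerate}
\item[(I)] $\nu_1(x_1)+\nu_2(x_2)$, where $\nu_1$ and $\nu_2$ are norms from Proposition \ref{P:list} in independent variables.
\item[(II)] $d\nu_x(y)+b(\rho(x)u,u)+\gamma(u)$ on $S\oplus S\oplus U$, where $(U,b,\rho,\gamma)$ is admissible over $S$. If $\nu=x^3$ we require $\gamma\neq0$. If $\nu=x_1^2x_2$ we require $\rho(0,1)\neq0$.
\end{enumerate}
No cubic is of both types. In type {\rm(I)} the cubic determines the pair $\{\nu_1,\nu_2\}$, and in type {\rm(II)} it determines $\nu$ and $\gamma$, up to linear equivalence.
\end{thm}

\begin{proof}
\emph{The case $R=\C\times\C$.} Here $\J$ is the product of two nondegenerate cubic Jordan algebras over $\C$, and $Y_\J$ is given by $\nu_1=\nu_2$. Changing the sign of $x_2$ gives (I). If a linear form $\ell_1(x_1)+\ell_2(x_2)$ divides $\nu_1+\nu_2$, then each $\nu_i$ is a multiple of $\ell_i^3$, and $n=2$.

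\smallskip
\emph{The case $R=\C[\eps]$: splitting the algebra.} Let $K$ be the kernel of $\eps$ on $\J$. It is an ideal, and it is the kernel of the form $T(x,y)$ modulo $\eps$. So $\J/K$, with the norm $\nu=\bN\bmod\eps$, is a nondegenerate cubic Jordan algebra over $\C$. For $k\in K$, the identities \eqref{E:springer} give $k^3=\bN(k)e$ with $\bN(k)\in\eps R$, so $k^4=0$. Hence $K$ is the radical of the complex Jordan algebra $\J$. By the theorem of Albert and Penico \cite{Penico}, $\J=S\oplus K$ for a semi-simple complex subalgebra $S$. It contains $e$, because $K$ has no nonzero idempotent.

If $x\in S$ satisfies $x^j=e$, then $\bN(x)^{2j}=1$ by \eqref{E:springer}, so $\bN(x)\in\C$. Such elements are Zariski dense in $S$, since a general element is a linear combination of orthogonal idempotents. Thus $\bN=\nu$ on $S$. By \eqref{E:springer}, $S$ is stable under $\#$.

The form $T$ is nondegenerate on $S\oplus\eps S$. Let $U$ be the orthogonal complement. Then $\eps U\subset U\cap\eps\J=U\cap\eps S=0$. So on $U$ we have $T=\eps b$ and $\bN=\eps\gamma$, with $b$ nondegenerate. For $x,x'\in S$ and $u\in U$ we have $T(x\times u,x')=T(x\times x',u)=0$. Hence $\rho(x)u=-x\times u$ defines a self-adjoint endomorphism of $U$, and $\rho(e)=\mathrm{Id}$. Expanding the norm gives
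\begin{equation}\label{E:norm}
\bN(x+\eps y+u)=\nu(x)+\eps\Big(d\nu_x(y)-\tfrac12\, b(\rho(x)u,u)+\gamma(u)\Big).
\end{equation}
Up to a rescaling of $b$, this is the equation (II).

\smallskip
\emph{The adjoint identity.} Take any data $(U,b,\rho,\gamma)$ over $S$, without assuming (a), (b), (c). The cubic form \eqref{E:norm} has a nondegenerate trace form. For $z=x+\eps y$, its adjoint is
$$(z+u)^\#=z^\#+\eps\,\theta(u)+v,\qquad v=u^\flat-\rho(x)u ,$$
where $\theta(u)\in S$ is defined by $T(\theta(u),a)=-\frac12b(\rho(a)u,u)$. We separate the components of the adjoint identity in $U$ and in $\eps S$, and pair the second one with $a\in S$. The identity becomes
$$v^\flat-\rho(x^\#)v=\nu(x)u,\qquad b(\rho(a)v,v)=b(\rho(U_xa)u,u)-2\gamma(u)T(x,a).$$
Let $*$ denote the linearization of $\flat$. Sorting by degree in $u$, we obtain
\begin{gather}
\rho(x^\#)\rho(x)=\nu(x),\quad (\rho(x)u)^\flat=\rho(x^\#)u^\flat,\quad (\rho(x)u)*u^\flat=0,\quad (u^\flat)^\flat=0,\label{E:A}\\
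\rho(x)\rho(a)\rho(x)=\rho(U_xa),\quad b(u^\flat,\rho(a)\rho(x)u)=T(x,a)\gamma(u),\quad b(\rho(a)u^\flat,u^\flat)=0.\label{E:B}
\end{gather}
Putting $a=e$ in \eqref{E:B} gives (a) and (c). Pairing the second identity of \eqref{E:A} with $\rho(x)u$ and using the first gives (b).

Conversely, assume (a), (b) and (c). By (a), $\rho$ is a homomorphism of Jordan algebras, which gives the first identities of \eqref{E:A} and \eqref{E:B}. Differentiating (b) in $u$ gives the second identity of \eqref{E:A}.

Differentiating (b) in $x$ at $e$ shows that the linear vector field $\rho(a)$ multiplies $\gamma$ by $T(a)$. So the commutators $[\rho(a),\rho(x)]$ annihilate $\gamma$. As $\rho(a)\rho(x)=\rho(ax)+\frac12[\rho(a),\rho(x)]$, the second identity of \eqref{E:B} follows. Condition (c) at the point $\rho(x)u$ is the last identity of \eqref{E:B} for $a=(x^\#)^2$, and these elements are dense in $S$.

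The gradient of that identity is $u*(\rho(a)u^\flat)=0$. Replacing $u$ by $\rho(x)u$ and $a$ by $x$ gives the third identity of \eqref{E:A}. Differentiating $u*u^\flat=0$ in the direction $u^\flat$ gives the fourth.

\smallskip
\emph{Irreducibility and uniqueness.} The form (II) has degree one in $y$. If it is reducible, it has a factor dividing all partial derivatives of $\nu$. This forces $\nu=x^3$ with the factor $x$, or $\nu=x_1^2x_2$ with the factor $x_1$. The first case occurs exactly when $\gamma=0$. The second occurs exactly when $\rho(0,1)=0$, since (b) then gives $\gamma=0$.

Finally, the cubic determines $R$ and $\J$ by Theorem \ref{T:main}. In type (II), $\nu$ and $\gamma$ are the forms induced by $\bN$ on $\J/K$ and on $K/\eps\J$.
\end{proof}

\subsection{Examples}
When $S$ is simple of rank three, the admissible data are listed below. In the first two rows, $u_i\in E$ and $v_i\in E^*$ are the components of a vector of $U$, and $\varphi,\psi$ are alternating trilinear forms.

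\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$S$ & $U$ & $\gamma$ & condition (c)\\
\hline
$\mathrm{Sym}_3$ & $E^3$, $E$ orthogonal & $\varphi(u_1,u_2,u_3)$ & $\varphi(u,u',\cdot)$ is isotropic\\
$\mathrm M_3$ & $E^3\oplus (E^*)^3$ & $\varphi(u_1,u_2,u_3)+\psi(v_1,v_2,v_3)$ & $\la\varphi(u,u',\cdot),\psi(v,v',\cdot)\ra=0$\\
$\mathrm{Alt}_6$ & $E^6$, $E$ symplectic & $0$ & none\\
$\mathrm{Herm}_3(\mathbb O_\C)$ & $0$ & $0$ & none\\
\hline
\end{tabular}
\end{center}

The second column is the classification of associative specializations of these algebras \cite{Jacobson}. In the first three rows, the operators $\rho(a)$ with $T(a)=0$ generate an action of $\mathfrak{sl}_3$, $\mathfrak{sl}_3\times\mathfrak{sl}_3$ and $\mathfrak{sl}_6$. The third column lists the cubic invariants of these actions.

\begin{ex}
For $n=3$, Theorem \ref{T:normal} gives only $x^3+y^2z$. For $n=4$ it gives
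$$xyz+w^3,\qquad x^2y+z^2w,\qquad x^2y+xuv+u^3 .$$
These are the surface with three cusps and the two ruled cubics, in agreement with \cite{Cayley}.
\end{ex}

\begin{ex}\label{Ex:wild}
Let $\gamma(u_1,\dots,u_m)$ be any nonzero cubic form. Then
$$x^2y+x(u_1v_1+\dots+u_mv_m)+\gamma(u)$$
defines a self-dual cubic in $\p^{2m+1}$, from which $\gamma$ can be recovered up to linear equivalence.
\end{ex}

\section{Cubics of class four}

Let $Y=V(P)$ be an irreducible cubic whose dual $V(Q)$ is a quartic hypersurface. In this section we write $x^2=F(x)\in V^*$, and $xu$ for the associated symmetric bilinear map. Thus $\la xu,v\ra$ is totally symmetric and $\la x^2,x\ra=3P$.

Applying Lemma \ref{L:crucial} on both sides gives quintics $N$ and $M$, a cubic map $C:V\to V$ and a quadratic map $s:V^*\to V^*$ such that
\begin{align*}
G(x^2)&=Nx+PC, & \la x^2,C\ra&=5N, & xC&=dN, & Q(x^2)&=2PN,\\
G(y)^2&=My+Q\,s(y), & \la s(y),G\ra&=5M, & dG_y(s(y))&=3\,dM. &&
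\end{align*}
The map $F$ is dominant, since the closure of its image contains the cone $V(Q)$ and $Q(x^2)\neq0$.

Let $s(y,y')$ be the polarization of $s$, and define $y\cdot x\in V$ by $\la y',y\cdot x\ra=\la s(y,y'),x\ra$. Differentiating $\la s(y),G\ra=5M$ gives
\begin{equation}\label{E:dM}
dM_y=y\cdot G(y).
\end{equation}

\subsection{The fundamental quadratic form}

\begin{prop}\label{P:q}
There is a unique quadratic form $q$ on $V$ such that, with $Bx=dq_x$,
\begin{equation}\label{E:q}
C=x^2\cdot x+q\,x,\qquad dN=s(x^2)-q\,x^2+3P\,Bx .
\end{equation}
\end{prop}

\begin{proof}
Let $x$ be a general point of the cone over $Y$, and let $y=x^2$. Then $G(y)=Nx$ and $M(y)=N^2\neq0$. Differentiate $G\circ F$ at $x$ and $F\circ G$ at $y$. Using \eqref{E:dM}, we get
\begin{align*}
2\,dG_y(xu)&=Nu+\la dN,u\ra x+\la y,u\ra C,\\
2\,x\,dG_y(w)&=Nw+\la w,y\cdot x\ra y+\la w,x\ra s(y).
\end{align*}
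Pair the first line with $w$ and the second with $u$. The left sides agree, so
$$(dN-s(y))\otimes x=y\otimes(y\cdot x-C).$$
By Lemma \ref{L:koszul}, $C=x^2\cdot x+qx+Pv$ for a quadratic form $q$ and a constant vector $v$. Moreover $dN=s(x^2)-qx^2$ on $Y$.

Now $5N=\la s(x^2),x\ra+3qP+P\la x^2,v\ra$. Differentiate this and subtract $4\,dN=4\,xC$. The result is
$$dN=s(x^2)+(\la x^2,v\ra-q)\,x^2+P\,(3Bx-2xv).$$
Hence the quadric $\la x^2,v\ra$ vanishes on $Y$. As $Y$ is not a cone, $v=0$.
\end{proof}

Rescaling $P$ or $Q$ only rescales $q$. We call $q$ the \emph{fundamental quadratic form} of $Y$.

\begin{prop}\label{P:identities}
Put $\beta=-\frac32\la Bx,C\ra$. There is a quadratic form $h$ on $V^*$ such that
\begin{gather}
C^2=\beta\,x^2-6N\,Bx,\qquad d\beta=-6BC,\label{E:sextic}\\
s(y,s(y))+6BG(y)=h(y)\,y,\label{E:G}\\
B(x^2\cdot x)=s(x^2,Bx),\qquad h(x^2)=q^2+\beta/3 .\label{E:h}
\end{gather}
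\end{prop}

\begin{proof}
Write $y=x^2$ and $k=\la Bx,C\ra$. Computing $F\circ G\circ F$ in two ways and using \eqref{E:q}, we get
$$\big(M(y)-N^2+2qNP\big)\,y=P^2\,(C^2+6N\,Bx).$$
So there is a quartic $\beta$ with $C^2=\beta y-6N\,Bx$ and
\begin{equation}\label{E:MF}
M(y)=N^2-2qNP+\beta P^2 .
\end{equation}
We have $\la dN,C\ra=\la C^2,x\ra=3\beta P-12qN$. By \eqref{E:q} it follows that
$$\la s(y),x\ra=5N-3qP,\qquad \la s(y),C\ra=3(\beta-k)P-7qN .$$
Comparing $5M(y)=\la s(y),Nx+PC\ra$ with \eqref{E:MF} gives $\beta=-3k/2$, as announced.

Next, $3P(C)=\la C^2,C\ra=5N\beta-6Nk=9N\beta$. Let a prime denote the derivative in a direction $u$. Then $\la C^2,C'\ra=3(N\beta)'$. On the other hand, differentiating $C^2=\beta y-6N\,Bx$ and pairing with $C$ gives
$$2\la C^2,C'\ra=5N\beta'+6\beta N'-6N\la BC,u\ra .$$
Therefore $d\beta=-6BC$.

Differentiate \eqref{E:MF}, using \eqref{E:dM} and $x(y\cdot x)=dN-qy$. After division by $2P$, this gives
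$$x(y\cdot C)=\beta y-q\,dN-N\,Bx-3P\,BC .$$
The symmetry of the Hessian of $N$, computed from the second formula of \eqref{E:q}, means that
$$s(y,xu)=x(y\cdot u)+\la Bx,u\ra y-\la y,u\ra Bx .$$
Taking $u=C$ and combining the two relations, we obtain
$$s(y,dN)=\tfrac13\beta y-q\,dN-6N\,Bx-3P\,BC .$$
Substitute the value \eqref{E:q} of $dN$ on both sides, and add $6BG(y)=6N\,Bx+6P\,BC$:
$$s(y,s(y))+6BG(y)=\big(q^2+\tfrac13\beta\big)\,y+3P\,E,\qquad E=B(y\cdot x)-s(y,Bx).$$
The left side is a cubic map of $y$, and it is proportional to $y$ on the quartic $V(Q)$. So Lemma \ref{L:koszul} gives \eqref{E:G}. It follows that $(h(y)-q^2-\beta/3)\,y=3PE$. By the definition of $y\cdot x$ we have $\la E,x\ra=0$, whereas $\la y,x\ra=3P$. Hence both sides vanish, which is \eqref{E:h}.
\end{proof}

\subsection{Segre cubics over Jordan algebras}
We denote by $\tr$ the generic trace of a semi-simple complex Jordan algebra.

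\begin{thm}\label{T:four}
An irreducible cubic hypersurface has class four and a nondegenerate fundamental quadratic form if and only if it is one of the following, where $\J$ is a semi-simple complex Jordan algebra:
\begin{enumerate}
\item[(1)] $\{\tr X^3=0\}$ in the hyperplane $\{\tr X=0\}$ of $\p(\J)$, with $\J$ of rank six;
\item[(2)] $\{4\tr X^3=(\tr X)^3\}\subset\p(\J)$, with $\J$ of rank four;
\item[(3)] $\{9\tr X^3=(\tr X)^3\}\subset\p(\J)$, with $\J$ of rank three.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $q$ is nondegenerate, and identify $V^*$ with $V$ through $B$. Then $2q=\la x,x\ra$, and $V$ carries two commutative products, $xu$ and $s(x,u)$. The first two steps show that they are proportional.

\smallskip
\emph{Step 1: the form $\la s(a,b),c\ra$ is totally symmetric.} Put
$$\omega(a,b,c)=\la s(a,b),c\ra-\la s(a,c),b\ra .$$
This form is skew in $b$ and $c$, and its cyclic sum is zero. Define $D_u\in\operatorname{End}(V)$ by $\la a,D_ux\ra=\omega(a,x,u)$. The first identity of \eqref{E:h} says that $dP_x(D_ux)=0$. So $\exp(\tau D_u)$ preserves $P$. It then preserves $Q$, and hence $q$, up to scalars.

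Thus $\omega(x,x,u)=\phi(u)q(x)$ for a linear form $\phi$. Taking $u=x$ shows that $\phi=0$. So $\omega$ is alternating, and since its cyclic sum vanishes, $\omega=0$. In particular $y\cdot x=s(y,x)$.

\smallskip
\emph{Step 2: $s(x)=-\lambda x^2$ for some $\lambda\in\C^*$.} We now have
$$C=s(x,x^2)+qx,\qquad \beta=-\tfrac32\la s(x),x^2\ra-3q^2 .$$
The identity $d\beta=-6C$ becomes $x\,s(x)=s(x,x^2)$. Let $\Lambda$ be the symmetric endomorphism with $\Lambda y=dh_y$. Differentiating the second identity of \eqref{E:h} gives $x(\Lambda x^2)=-s(x,x^2)$. Multiplication by a general $x$ is bijective, because $F$ is dominant. Hence $s(x)=-\Lambda x^2$, and Step 1 shows that $\Lambda\in Z(P)$.

Comparing $dN=xC$ with \eqref{E:q}, we get
\begin{equation}\label{E:power}
\Lambda\big(x(xx^2)-x^2x^2\big)=2q\,x^2-3P\,x .
\end{equation}
The right side is nonzero, since $P$ is irreducible. So $\Lambda\neq0$.

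Let $Z\in\C[\Lambda]$. Differentiation in the direction $Zx$ multiplies the left side of \eqref{E:power} by $4Z$. The same must hold on the right, which means that
$$2\la x,Zx\ra\,x^2-4q\,Zx^2=9P_Z\,x-9P\,Zx .$$
We pair this relation with $Zx$.
\begin{itemize}
\item If $Z^2=0$, we get $P_Z\,\la x,Zx\ra=0$, so $Z=0$.
\item If $Z^2=Z$, split $P=P_1+P_2$ and $q=q_1+q_2$ along the image and the kernel of $Z$. We get $2P_1q_2=3P_2q_1$. The two sides have different bidegrees, so both vanish, and $Z$ is $0$ or $1$.
\end{itemize}
Hence $\C[\Lambda]=\C$, and $\Lambda=\lambda\in\C^*$.

\smallskip
\emph{Step 3: the Jordan algebra.} On $\mathbb A=\C1\oplus V$, define a commutative product with unit $1$ by
$$x\circ u=xu+\lambda^{-1}\la x,u\ra1 .$$
Put $T(\alpha1+x)=6\alpha$. The form $T(a\circ b)$ is nondegenerate and associative. By \eqref{E:power}, the identity
$$(a\circ a)\circ(a\circ a)=a\circ(a\circ(a\circ a))$$
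holds for $a\in V$. It is unchanged when a multiple of $1$ is added to $a$, so it holds on $\mathbb A$.

We now use an argument of Albert \cite{Albert}. In terms of the multiplication operators and the powers of $\mathbb A$, the linearization of this identity is
$$L_{a^3}=4L_{a^2}L_a-L_aL_{a^2}-2L_a^3 .$$
All multiplication operators are self-adjoint, so transposition gives $5[L_{a^2},L_a]=0$. Thus $\mathbb A$ is a Jordan algebra.

\smallskip
\emph{Step 4: the degree is six.} Write $X$ for $x\in V$ regarded as an element of $\mathbb A$, and put $p_j=T(X^j)$. Then $x^2=X^2-p_2/6$, and $P$ is a nonzero multiple of $p_3$. Set
$$c=X^3-\tfrac14p_2X-\tfrac16p_3,\qquad Q_0=\tfrac14p_4-\tfrac1{16}p_2^2,\qquad M_0=\tfrac15p_5-\tfrac1{12}p_2p_3 .$$
Using $\la a,b\ra=\frac\lambda6T(a\circ b)$, we find $C=-\lambda c$, $\beta=\lambda^2Q_0$ and $-6N=\lambda^2M_0$. So \eqref{E:sextic} becomes
\begin{equation}\label{E:CH}
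c\circ c\equiv Q_0X^2+M_0X\pmod{\C1}.
\end{equation}
When expanded, this reads
$$X^6-\tfrac12p_2X^4-\tfrac13p_3X^3+\big(\tfrac18p_2^2-\tfrac14p_4\big)X^2-\big(\tfrac15p_5-\tfrac16p_2p_3\big)X\in\C1 .$$

For $a\in\mathbb A$, let $\chi_a$ be the monic sextic whose roots have power sums $T(a),\dots,T(a^6)$. The last formula says that $\chi_X(X)$ is a scalar. Its trace is zero because $T(1)=6$, so $\chi_X(X)=0$. By translation, $\chi_a(a)=0$ for all $a\in\mathbb A$. It follows that $T(a^j)$ is the $j$-th power sum of the roots of $\chi_a$ for every $j$.

In particular $T$ vanishes on nilpotent elements, and takes nonnegative integer values on idempotents. The radical is therefore contained in the kernel of $T(a\circ b)$, so $\mathbb A$ is semi-simple. On a simple factor of rank $r_i$, the associative form $T$ equals $m_i\tr$, where $m_i$ is a positive integer. We have $\sum m_ir_i=6$.

\smallskip
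\emph{Step 5: the possible multiplicities.} Consider the partition of $6$ in which each $m_i$ is repeated $r_i$ times.
\begin{itemize}
\item For $(6)$, $(5,1)$, $(4,2)$ and $(3,2,1)$, we would have $n\leq2$.
\item In an algebra of rank two, $\tr X^3$ is divisible by $\tr X$. So $P$ would be zero for $(3,3)$, and reducible for $(4,1,1)$ and $(2,2,1,1)$.
\item For $(2,2,2)$, the Cayley--Hamilton identity in rank three gives $c=0$. Then $C=0$ and $N=0$, which is impossible.
\end{itemize}
There remain $(1^6)$, $(2,1^4)$ and $(3,1^3)$. The first is case (1). In the other two, $\mathbb A=\C\times\J$, and eliminating the first coordinate by means of $T=0$ gives cases (2) and (3).

\smallskip
\emph{The converse.} Take $(\mathbb A,T)$ with one of these three partitions. Identify $V=\ker T$ with its dual through $T(a\circ b)$, and let $P=p_3/3$. The gradients of $P$ and $Q_0$ are $X^2-p_2/6$ and $c$.

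Let $\mathfrak a\subset V$ be the subspace of elements which are diagonal in a fixed frame of primitive idempotents. On $\mathfrak a$, the cubic $P$ defines the Segre cubic threefold, the four-nodal Cayley surface or a nodal plane cubic. Each of these is irreducible of class four. The dual of the Segre cubic is the Igusa quartic $Q_0=0$, see \cite[\S9.4]{Dolgachev}. Setting some of the six coordinates equal shows that $Q_0|_{\mathfrak a}$ vanishes on the dual in the other two cases as well. Since $Q_0|_{\mathfrak a}\neq0$, it is the equation of that dual.

It follows that $P$ and $Q_0$ are irreducible on $V$, and that the general point of $V(Q_0)$ has distinct eigenvalues in each simple factor. An automorphism of $(\mathbb A,T)$ carries it to a general point of $V(Q_0)\cap\mathfrak a$, which is the gradient of $P$ at a point of $V(P)$. Hence $Y^*=V(Q_0)$.

The relation \eqref{E:CH} holds in $\mathbb A$, being the Cayley--Hamilton identity, and $T(X^2\circ c)=5M_0$. By the uniqueness in Lemma \ref{L:crucial}, $s(y)=y^2$. Then \eqref{E:q} and $dN=xC$ give
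$$-2q\,x^2+3P\,Bx=x(xx^2)-x^2x^2=\tfrac16p_2\,x^2-\tfrac16p_3\,x .$$
Restricting to $Y$, we find $q=-p_2/12$, which is nondegenerate.
\end{proof}

\begin{coro}
Let $Y$ be a cubic of class four. If its projective automorphisms leave no nonempty proper linear subspace invariant, then $Y$ is one of the hypersurfaces of Theorem \ref{T:four}.
\end{coro}

\begin{proof}
The kernel of $B$ is invariant, so it is enough to exclude $q=0$. In that case $\beta=0$, and $h=0$ by \eqref{E:h}. So $s(y,s(y))=0$ by \eqref{E:G}. A finite-dimensional commutative algebra in which all cubes vanish is a nil Jordan algebra, hence nilpotent \cite{Jacobson}. Also $s\neq0$, since $M\neq0$. So the values of $s$ span a nonzero proper invariant subspace of $V^*$, a contradiction.
\end{proof}

\begin{rem}
The form $q$ can be degenerate. The cubic surface with a singular point of type $E_6$ has class four \cite{Cayley}, whereas every surface in Theorem \ref{T:four} has a node at the unit of $\J$. Propositions \ref{P:q} and \ref{P:identities} hold in the degenerate case too, but we have not derived a classification from them.
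\end{rem}

\section{Further applications}

\subsection{Homaloidal cubics}

\begin{prop}\label{P:polar}
The polar map of a self-dual cubic has degree two in type {\rm(I)} and is birational in type {\rm(II)}.
\end{prop}

\begin{proof}
Suppose that $F(x')=F(x)$ and that $\bN(x)$ is invertible. By \eqref{E:cremona} and \eqref{E:square}, $x'=rx$ for some $r\in R$, and then $r^2=1$. Up to sign, this equation has two solutions in $\C\times\C$ and one in $\C[\eps]$.
\end{proof}

Pirio and Russo classified the cubic forms with quadro-quadric polar map in two cases: when the form is reducible, and when it cuts out the ramification scheme of the map \cite[\S5.2]{PR}. There are no other cases.

\begin{coro}\label{C:polar}
Let $P$ be an irreducible cubic form whose polar map is a Cremona transformation of bidegree $(2,2)$. Then $P$ is the norm of one of the four simple Jordan algebras of rank three.
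\end{coro}

\begin{proof}
Let $G_0$ be a quadratic map with $G_0(F(x))=N_0(x)x$ and $N_0\neq0$. If $N_0$ is a multiple of $P$, the result is the one just quoted. Suppose it is not.

Then the Gauss map of $Y=V(P)$ is generically injective. So $Y^*$ is a hypersurface, of degree at least three by biduality. The cubic $Q(\xi)=\la\xi,G_0(\xi)\ra$ satisfies $Q\circ F=3N_0P$. Hence $Y^*=V(Q)$, Theorem \ref{T:DC} applies, and $3N_0=2P_A$.

By Proposition \ref{P:polar} we have $A^2=0$, so \eqref{E:square} gives $Q_{A^*}\circ F=P_A^2$. The quadratic map $G_1=G-\frac32G_0$ satisfies $G_1(F(x))=P(x)Ax$, so it is nonzero. Since $F$ is dominant, these formulas imply
$$3\,Q\cdot AG_0=4\,Q_{A^*}\,G_1 .$$
Thus $Q$ divides $Q_{A^*}$. Composing with $F$ shows that $P$ divides $P_A$, which contradicts Lemma \ref{L:crucial}.
\end{proof}

A remark in the 2011 version of \cite[\S5.2]{PR} announces, without details, irreducible cubics with involutive polar map whose ramification locus differs from the cubic. By Corollary \ref{C:polar}, no form has all these properties.

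\subsection{Varieties of degree and codegree three}

\begin{coro}
Let $X$ be an irreducible nondegenerate projective variety, not a cone, with $\deg X=\deg X^*=3$. Then $X$ is a hypersurface from Theorem \ref{T:normal}, the Segre threefold $\p^1\times\p^2\subset\p^5$, the cubic scroll $S_{1,2}\subset\p^4$, or the dual of this scroll.
\end{coro}

\begin{proof}
The hypotheses are symmetric in $X$ and $X^*$. If both are hypersurfaces, apply Theorems \ref{T:main} and \ref{T:normal}. Otherwise one of them has codimension two and minimal degree, and is not a cone. It is then $\p^1\times\p^2$, which is self-dual, or $S_{1,2}$, or the twisted cubic. The last is excluded because its dual is a quartic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albert} A. A. Albert, \emph{A theory of trace-admissible algebras}, Proc. Nat. Acad. Sci. USA \textbf{35} (1949).

\bibitem{Aluffi} P. Aluffi, \emph{Projective duality and a Chern--Mather involution}, arXiv:1601.05427.

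\bibitem{BDR} M. Bourel, A. Dickenstein, A. Rittatore, \emph{Self-dual projective toric varieties}, arXiv:0805.3259.

\bibitem{Cayley} A. Cayley, \emph{A memoir on cubic surfaces}, Phil. Trans. Roy. Soc. London \textbf{159} (1869).

\bibitem{CS} P.-E. Chaput, P. Sabatino, \emph{On homaloidal polynomial functions of degree 3 and prehomogeneous vector spaces}, Collect. Math. \textbf{64} (2013).

\bibitem{Dolgachev} I. Dolgachev, \emph{Classical Algebraic Geometry: a Modern View}, Cambridge University Press, 2012.

\bibitem{Ein} L. Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. \textbf{86} (1986).

\bibitem{EKP} P. Etingof, D. Kazhdan, A. Polishchuk, \emph{When is the Fourier transform of an elementary function elementary?}, Selecta Math. \textbf{8} (2002).

\bibitem{Fedorov} T. Fedorov, \emph{On dual varieties of smooth projective varieties}, arXiv:2611.34498.

\bibitem{Furukawa} K. Furukawa, \emph{Cubic hypersurfaces with positive dual defects}, arXiv:1806.03429.

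\bibitem{Harrison} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra \textbf{35} (1975).

\bibitem{Jacobson} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, AMS Colloquium Publications 39, 1968.

\bibitem{McCrimmon} K. McCrimmon, \emph{A Taste of Jordan Algebras}, Springer, 2004.

\bibitem{Penico} A. J. Penico, \emph{The Wedderburn principal theorem for Jordan algebras}, Trans. Amer. Math. Soc. \textbf{70} (1951).

\bibitem{PR} L. Pirio, F. Russo, \emph{Extremal varieties 3-rationally connected by cubics, quadro-quadric Cremona transformations and rank 3 Jordan algebras}, arXiv preprint, September 2011; published as \emph{The $XJC$-correspondence}, J. Reine Angew. Math. \textbf{716} (2016).

\bibitem{PT} V. L. Popov, E. A. Tevelev, \emph{Self-dual projective algebraic varieties associated with symmetric spaces}, arXiv:math/0409444.

\bibitem{Ye} Y.-G. Ye, \emph{Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems}, arXiv:2612.13558.

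\bibitem{Zak} F. L. Zak, \emph{Determinants of projective varieties and their degrees}, in: Algebraic Transformation Groups and Algebraic Varieties, Encyclopaedia Math. Sci. 132, Springer, 2004.

\end{thebibliography}

\end{document}
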